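# Self-organization on a nearly isostatic lattice: a solvable intermediate phase in three-dimensional rigidity percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of equilibrated stress-free networks indicate an intermediate phase in which rigidity percolates with a probability between 0 and 1, varying almost linearly with the mean coordination. We prove this behavior, in the thermodynamic limit, for generic central-force networks on a periodic three-dimensional lattice that is weakly overbraced. We obtain the lower phase boundary, the percolation probability and the entropy cost of self-organization, with errors controlled by the overbracing. The percolation probability is linear to leading order, but not exactly. The number of random bond insertions needed to make a network percolate is geometrically distributed to the same accuracy.

## I. Introduction

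Constraint counting divides covalent networks into floppy and rigid ones, with a transition where constraints balance degrees of freedom [1]. Experiments on chalcogenide glasses suggest a finite range of compositions between the two regimes [2]. Thorpe *et al.* [3] attributed this *intermediate phase* to self-organization: a network that avoids stress can become rigid before it has to become stressed.

Chubynsky, Brière and Mousseau [4] studied the equilibrium form of this idea, in which all stress-free networks with a given number of bonds are equiprobable. Their simulations on the triangular lattice show the percolation probability rising from 0 to 1 as the mean coordination $\langle r\rangle$ goes from about 3.94 to 4. They suggested that the rise may be exactly linear. They also found a small entropy cost, with a singular term $\frac16\delta\ln\delta$ at a distance $\delta$ from the upper boundary. Later simulations [5] led to the hypothesis that each additional bond makes a fixed fraction of the remaining floppy networks percolate.

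Analytical support has come from random graphs [6,7], and recent rigorous results on generic rigidity concern that setting too [8]. Finite dimensions need not behave in the same way. Hierarchical lattices show no true intermediate phase [9]. In the connectivity analog, random forests, percolation occurs in three dimensions but not in two [10]. To our knowledge, the percolation probability has not been derived for any finite-dimensional rigidity model.

The goal of this paper is to derive it. We keep the ensemble of Ref. [4] and change the lattice. Ours is three-dimensional and has a small density $\varepsilon$ of bonds beyond the isostatic number. Every bond can be removed, and all have the same weight. We take the thermodynamic limit at fixed $\varepsilon$.

Section II collects the results we use, and Sec. III defines the model. We obtain the percolation probability in Sec. IV and the entropy in Sec. V.

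## II. Rigidity and the uniform ensemble

A network is a graph whose sites have generic positions in $\mathbb R^3$. It is *stress-free* if none of its bonds is redundant. Two sites are *mutually rigid* if a bond between them would be redundant. We use three standard facts [11].

- Adding or deleting a site of coordination at most 3 does not affect whether a network is stress-free.
- A stress-free network remains so under a *1-extension*, which replaces a bond $uv$ by a new site bonded to $u$, $v$ and two other sites.
- Two rigid networks sharing three sites have a rigid union.

The stress-free networks on a lattice are the independent sets of a matroid. For any matroid, let $I$ be uniform among the $Z$ independent sets of a given size. Let $D$ be its complement, $m=|D|$ and $p(U)=\mathbb E|D\cap U|$. The sets $D$ are the bases of a matroid of rank $m$, so the following results apply.

First, $\mathbb E\prod_{a\in D}x_a$ is log-concave for positive $x$ [12]. It is homogeneous, so its $m$-th root is concave and lies below its tangent plane at $x=1$. As in Ref. [13], this bounds it by $\exp\sum_a p(a)(x_a-1)$, and hence

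$$
\Pr(|D\cap U|\ge j)\le [e\,p(U)/j]^j. \tag{1}
$$

Second, the exchange walk on bases has spectral gap at least $1/m$ [14]. A quantity that changes by at most $c$ in one exchange therefore has variance at most $mc^2$.

Third, the modified log-Sobolev constant of this walk is at least $1/m$ [15]. Explicitly, for $G>0$,

$$
\mathbb E[G\ln G]-\mathbb EG\,\ln\mathbb EG\le\frac1{2Z}\sum_J\frac1{d_J}\sum_{I,I'\subset J}[G(I)-G(I')]\ln\frac{G(I)}{G(I')}. \tag{2}
$$

Here $J$ runs over the sets $I+a$ with $a\in D$, and $d_J$ is the number of configurations contained in $J$.

Finally, the mean fraction of the elements of $D$ that can be added to $I$ is nondecreasing in $m$. This is Mason's inequality [16].

## III. A three-dimensional self-organization model

Take an $L\times L\times L$ periodic cubic lattice of *nodes*, and place three sites, called *hubs*, at each node. A *link* between neighboring nodes consists of two further sites. They are bonded to each other, and each is bonded to the three hubs of one of the two nodes. A link thus has seven bonds and imposes one net constraint.

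Put three links on every edge of the cubic lattice, which balances constraints and degrees of freedom. Put one *extra* link on the edge $(x,x+e_1)$ for each $x\in(M\mathbb Z)^3$. Sparse bracing of isostatic lattices has been studied without self-organization in Ref. [17]. We take $L$ and $M$ to be powers of 2 and write $\varepsilon=M^{-3}$. The numbers of extra links, of all links and of sites are

$$
B=\varepsilon L^3,\qquad n=(9+\varepsilon)L^3,\qquad N=(21+2\varepsilon)L^3 .
$$

The ensemble is uniform on the stress-free networks obtained by deleting $K$ of the $7n$ bonds. Such a network has $K-B-6$ internal floppy modes, and

$$
\delta\equiv6-\langle r\rangle=2(K-B)/N .
$$

Stress becomes unavoidable at $\langle r\rangle=6$.

A link is *intact* if it has all seven bonds, and *broken* otherwise. From now on, $I$ and $D$ are the sets of intact and broken links. For a set $S$ of nodes, let $\Lambda(S)$ be the links with both ends in $S$, and $\Lambda^+(S)$ those with at least one end in $S$. Let $\partial S$ be the edges of the cubic lattice leaving $S$.

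We identify sets with their indicators and write $h(U)=\sum_{a\in U}h(a)$. If $b$ is the indicator of the extra links, then

$$
\begin{aligned}
|\Lambda(S)|&=9|S|-\tfrac32|\partial S|+b(\Lambda(S)),\\
|\Lambda^+(S)|&=9|S|+\tfrac32|\partial S|+b(\Lambda^+(S)).
\end{aligned} \tag{3}
$$

Constraint counting is exact on this lattice, as it is for body-bar networks [18].

**Lemma 1.** *A network is stress-free if and only if*

$$
I(\Lambda(S))\le9|S|-6\quad\text{for every nonempty }S. \tag{4}
$$

*Call $S$ tight if equality holds. In a stress-free network, hubs of different nodes are mutually rigid if and only if these nodes lie in a common tight set.*

*Proof.* The two sites of a broken link can be deleted in turn, each having coordination at most 3. Hence only intact links matter. Condition (4) is Maxwell's count for the subnetwork on $S$, so it is necessary. The same count shows that a tight subnetwork is rigid.

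For sufficiency, associate with each link the complete graph on its six hubs. For $I_0\subset I$, the union of these graphs is rigid on each connected component $S$ of $I_0$. Its rank is therefore $\sum_S(9|S|-6)\ge|I_0|$. By Rado's theorem [19], we can choose a different hub pair for each link so that the chosen pairs form a stress-free graph.

Two 1-extensions now turn each chosen bond into its link. Let the hubs of the link be $v_1,v_2,v_3$ and $w_1,w_2,w_3$. By symmetry, the chosen bond is $v_1v_2$ or $v_1w_1$. Replace it by a site $c$ bonded to $v_1,v_2,v_3,w_1$. Then replace $cw_1$ by a site bonded to $c,w_1,w_2,w_3$.

Finally, suppose that the nodes of hubs $u,v$ lie in no common tight set. Rado's condition then survives the addition of the bond $uv$. Indeed, either some component of $I_0$ has rank to spare, or all components are tight. In the second case no component contains both hubs, so $uv$ raises the rank. Thus $uv$ is not redundant. ∎

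The sets $I$ obeying Eq. (4) form a count matroid [11], whose rank function we denote by $\mathrm{rk}$. Its rank is $9L^3-6$, since by Eq. (3) we get a basis by deleting the extra links and any six others. In particular, $m=|D|\ge B+6$. Given $m$, the set $I$ is uniform among the independent sets of size $n-m$.

The function $9|S|-I(\Lambda(S))$ is submodular and additive over components. Tight sets are therefore connected, and two that intersect have a tight union. We call the maximal tight sets *rigid clusters*. A broken link is *allowed* if it can be made intact without stress, which means that its ends are not in the same rigid cluster. We denote the number of allowed links by $A$.

## IV. Rigidity percolation in the intermediate phase

Say that a network *percolates* if a rigid cluster contains more than half of the nodes. Put

$$
w(y)=(1+y)^7-1,\qquad \phi(y)=\frac{yw'(y)}{w(y)}-1,
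$$

and define the increasing function $q(\delta)$ parametrically by

$$
q=\frac{9w(y)}{\varepsilon},\qquad \delta=\frac{2\varepsilon\,\phi(y)}{21+2\varepsilon}. \tag{5}
$$

Let $\delta_*$ be the value at which $q=1$. All constants below, including those in $O(\cdot)$, are independent of $M$, $L$ and $\delta$ unless indicated.

**Theorem.** *Fix a sufficiently large $M$, and let $L\to\infty$ with $\delta$ tending to a value in $(0,2\delta_*]$.*

*(a) With probability tending to 1, either one rigid cluster contains all but a fraction $CM^{-11}$ of the nodes, or no rigid cluster has more than $(\ln L)^8$ nodes.*

*(b) Every limit point $P$ of the percolation probability satisfies*

$$
1-P=\min(q,1)\,[1+O(M^{-5})], \tag{6}
$$

*and $P=0$ if $q>1+CM^{-5}$.*

*(c) Fix $j$, and complete $j$ links chosen at random among those lacking exactly one bond. Every limit point of the probability that the result is stress-free and does not percolate has the form $\{\min(q,1)[1+O(M^{-5})]\}^{j+1}$.*

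The error in Eq. (6) is multiplicative. Hence $0<P<1$ for every $\delta>0$ with $q<1-CM^{-5}$, and the lower boundary of the phase is located at $\delta_*$ to relative accuracy $O(M^{-5})$.

Expanding in $y$ gives $w=\frac73\phi\,[1+\frac89\phi+O(\phi^2)]$. It follows that $\delta_*=\frac{2}{441}\varepsilon^2[1+O(\varepsilon)]$ and that, for $t=\delta/\delta_*\le1$,

$$
P=1-t+\frac{8\varepsilon}{189}\,t(1-t)+O(\varepsilon^{5/3}). \tag{7}
$$

The linear law proposed in Ref. [4] is thus the leading term, and on this lattice it has a nonzero correction.

To prove the theorem, we show that either almost all broken links are allowed or almost none are. The mean allowed fraction then equals $1-P$ up to a small error, and it can be computed by detailed balance. In Secs. IV A and IV B we condition on $m$. All estimates there are uniform for $B+6\le m\le3B$.

### A. Fluctuations of the constraint density

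We first show that the broken links are spread out.

**Lemma 2.** *Each link $a$ is broken with probability $p(a)\le10/M$.*

*Proof.* Let $Q$ be the set of links inside a cube of $M^3$ nodes centered on $a$. By periodicity, $\mathbb ED(Q)\le m/B\le3$. The cube contains at most one extra link, so by Eq. (3) it contains no circuit of the matroid.

Suppose that $a$ is broken. If $a$ is not allowed, its circuit in $I+a$ is connected and leaves the cube. It therefore has at least $M/3$ intact links in $Q$, and each can be exchanged for $a$. If $a$ is allowed, every intact link of $Q$ can be exchanged for it. There are at least $M/3$ of these unless $D(Q)\ge M^3$, an event of probability at most $3/M^3$.

Each exchange yields a configuration with a marked broken link in $Q$, and this map is injective. Thus $(M/3)[p(a)-3/M^3]\le3$. ∎

Local floppy modes occur with positive density, so the count of intact links has a volume bias that would overwhelm any surface term. We remove the bias by completing $I$ to a basis.

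Go through the links in uniformly random order, adding each one that raises the rank. For an arbitrary starting set $J$, the probability that $a$ is added is

$$
u_J(a)=\int_0^1\mathbb E\,[\mathrm{rk}(J\cup U_\tau+a)-\mathrm{rk}(J\cup U_\tau)]\,d\tau ,
$$

where $U_\tau$ contains each link other than $a$ independently with probability $\tau$. This is the Shapley value [20] of the contracted matroid. It depends only on the span of $J$.

Put $\beta_J=J+u_J$. For independent $I$, the vector $\beta_I$ is an average of bases containing $I$. It depends on $I$ nonlocally, but its fluctuations obey the same type of bound as those of independent variables.

**Lemma 3.** *Let $|h|\le1$ and $Y=\sum_ah(a)\beta_I(a)$. Then*

$$
\Pr(|Y-\mathbb EY|\ge s)\le2\exp[-c\min(s^2/\|h\|_2^2,\;s)]. \tag{8}
$$

*One exchange changes $\beta_I$ by at most 4 in the $\ell^1$ norm.*

*Proof.* For allowed $a$, put $\kappa(a,a')=u_I(a')-u_{I+a}(a')$. For $a'\ne a$,

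$$
\kappa(a,a')=\int_0^1(1-\tau)\,\mathbb E\,[\mathrm{rk}(W+a)+\mathrm{rk}(W+a')-\mathrm{rk}(W+a+a')-\mathrm{rk}(W)]\,d\tau,
$$

where $W$ is $I$ together with a $\tau$-sample of the links other than $a,a'$. This expression is symmetric, is nonnegative by submodularity, and vanishes unless $a'$ is allowed. Also $\kappa(a,a)=u_I(a)\ge0$. Each row sums to 1, because adding $a$ raises the rank by 1. Hence $\kappa$ is a symmetric stochastic matrix on the allowed links, and so a contraction in $\ell^2$.

Let $Y_J=\sum_ah(a)\beta_J(a)$. For $a\in D$,

$$
Y-Y_{I+a}=\begin{cases}-h(a)+(\kappa h)(a),&a\text{ allowed},\\-h(a),&\text{otherwise}.\end{cases}
$$

This proves the last assertion, since an exchange passes through $I+a$. It also gives

$$
|Y-Y_{I+a}|\le2,\qquad\sum_{a\in D}(Y-Y_{I+a})^2\le4\|h\|_2^2 .
$$

Now take $G=e^{\lambda Y}$ with $|\lambda|\le1$. The term $(I,I')$ in Eq. (2) is at most

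$$
2e^4\lambda^2\{G(I)[Y(I)-Y_J]^2+G(I')[Y(I')-Y_J]^2\}.
$$

The right side of Eq. (2) is therefore at most $8e^4\lambda^2\|h\|_2^2\,\mathbb EG$. Herbst's argument, which integrates this bound on the derivative of $\lambda^{-1}\ln\mathbb Ee^{\lambda Y}$, gives

$$
\ln\mathbb Ee^{\lambda(Y-\mathbb EY)}\le8e^4\lambda^2\|h\|_2^2 .
$$

Markov's inequality yields Eq. (8). ∎

### B. Sizes of rigid clusters

Define the *charge* of a link by $\rho=1-\beta_I-b$. Then $-b\le\rho\le D-b$, and the total charge is exactly 6.

A *droplet* is a nonempty set $V$ of at most $L^3/2$ nodes such that both $V$ and its complement are connected. Write $\ell=|\partial V|$, so that $\ell\ge6$. Call $V$ *critical* if

$$
\rho(\Lambda^+(V))=\tfrac32\ell\qquad\text{or}\qquad\rho(\Lambda(V))=6-\tfrac32\ell. \tag{9}
$$

A node is *exceptional* if it lies in a critical droplet. We will see that every boundary of a rigid cluster gives such a droplet.

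**Lemma 4.** *The mean number of exceptional nodes is at most $CM^{-8}B$. With probability tending to 1, their number obeys a bound of the same form, and no critical droplet has more than $(\ln L)^8$ nodes.*

*Proof.* The isoperimetric inequality gives $|V|\le C\ell^{3/2}$ [21].

*Boundaries.* Call two edges of $\partial V$ adjacent if they lie on a common elementary square. A component $\Gamma$ of $\partial V$ meets every square an even number of times. If it also meets every closed axis line an even number of times, it is the boundary of a set. Since $V$ and its complement are connected, $\Gamma$ is then all of $\partial V$. Otherwise $\Gamma$ meets $L^2$ parallel lines.

Thus $\partial V$ is either connected or has at most $\ell/L^2$ components. In particular, at most $C^\ell$ droplets have a boundary of size $\ell$ passing through a given node.

*Small droplets, $\ell\le M$.* Such a droplet contains at most one extra link, so $\rho(\Lambda(V))\ge-1$. This excludes the second alternative in Eq. (9). The first requires $D(\Lambda^+(V))\ge3\ell/2$.

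Lemma 2 gives $p(\Lambda^+(V))\le C\ell^{3/2}/M$. The sum of $p(\Lambda^+(V))$ over all droplets with a given $\ell$ is at most $C^\ell m$. By Eq. (1), the mean number of nodes in droplets meeting the requirement is at most

$$
m\sum_{\ell=6}^{M}C^\ell\,(C\ell^{1/2}/M)^{3\ell/2-1}\le CM^{-8}B. \tag{10}
$$

*Large droplets, $\ell>M$.* Fix $\ell$ and a node on the boundary. We claim that, except with probability $Ce^{-c\ell^{1/4}}$, all these droplets satisfy

$$
|\rho(\Lambda(V))|\le\ell,\qquad|\rho(\Lambda^+(V))|\le\ell, \tag{11}
$$

and hence are not critical. We use the coarse-graining developed for the random-field Ising model by Chalker and by Fisher, Fröhlich and Spencer [22]; see also Ref. [23].

For $R=1,2,4,\dots,L$, let $V_R$ be the union of the dyadic cubes of side $R$ in which $V$ has a strict majority. It is empty for $R>C\ell^{1/2}$ and for $R=L$.

Two neighboring cubes, one inside $V_R$ and one outside, together have a density of $V$ between $1/4$ and $3/4$. They therefore contain at least $cR^2$ edges of $\partial V$. So $V_R$ has at most $C\ell/R^2$ boundary faces. Every cube of side $2R$ on which $V_R$ and $V_{2R}$ differ contains such a face, whence

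$$
|V_R\,\triangle\,V_{2R}|\le CR\ell .
$$

To count the possible sets $V_R$, list their faces in the order in which a tour of $\partial V$ passes them. There are at most $C\ell/R^2$ jumps between faces, of total length at most $C\ell/R$ in units of $R$. Locating additional components of $\partial V$ costs an entropy at most $C(\ell/L^2)\ln(2L/R)\le C\ell/R^2$. There are thus at most $\exp(C\ell R^{-2}\ln2R)$ possible pairs $(V_R,V_{2R})$.

Assign the link on an edge $(x,x+e_i)$ to the node $x$, and let $\bar\rho(S)$ be the charge assigned to $S$. For a fixed pair, Eq. (8) shows that $\bar\rho(V_R)-\bar\rho(V_{2R})$ deviates from its mean by more than $\ell R^{-1/4}$ with probability at most

$$
2\exp(-c\ell R^{-3/2}). \tag{12}
$$

This outweighs the number of pairs when $R\ge R_0$, where $R_0$ is an absolute constant. Choose the power of two $R_0$ so large that also $\sum_{R\ge R_0}R^{-1/4}\le1/4$. Summing over scales, and excluding an event of probability $Ce^{-c\ell^{1/4}}$, we find that $\bar\rho(V_{R_0})$ is within $\ell/4$ of $(\mathbb E\bar\rho)(V_{R_0})$ for every $V$.

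The mean charge has period $M$. In each period cell its sum is $6/B$, and the sum of its absolute values is at most 3. The boundary $\partial V$ meets at most $C\ell/M$ cells. Hence $|(\mathbb E\bar\rho)(V_{R_0})|\le6+C\ell/M$.

The two charges in Eq. (11) differ from $\bar\rho(V_{R_0})$ by at most $D(U)+b(U)$. Here $U$ consists of the links within distance $CR_0$ of $\partial V$, so $|U|\le CR_0^3\ell$ and $b(U)\le C\ell/M$. By Eq. (1) and Lemma 2, the probability that $D(U)\ge\ell/4$ for some $V$ is at most

$$
C^\ell(CR_0^3/M)^{\ell/4}\le e^{-\ell}
$$

when $M$ is large. Adding the contributions bounds both charges by $\ell/2+6+C\ell/M\le\ell$. This proves the claim.

*Summation.* A droplet lies within distance $C\ell^{3/2}$ of any node on its boundary. The mean density of nodes in droplets with $\ell>s\ge M$ that violate Eq. (11) is therefore at most

$$
C\sum_{\ell>s}\ell^{9/2}e^{-c\ell^{1/4}} .
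$$

Together with Eq. (10), this proves the bound on the mean. Taking $s=(\ln L)^5$ proves the bound on sizes.

For the remaining assertion, give each droplet a score. If $\ell\le M$, the score is the indicator of $D(\Lambda^+(V))\ge3\ell/2$. If $\ell>M$, it is the larger amount by which Eq. (11) is violated, capped at 1. Critical droplets score 1.

Fix $s$, and sum over nodes the largest score of a droplet with $\ell\le s$ containing the node. The estimates above bound the mean of this sum by $CM^{-8}B$. By Lemma 3, one exchange changes it by at most a constant depending on $s$. Its variance is thus of order $L^3$, so it is concentrated. Droplets with $\ell>s$ cover a mean density that tends to zero as $s\to\infty$, uniformly in $L$. Markov's inequality completes the proof. ∎

Let $\mathcal P$ be the event that the network percolates.

**Lemma 5.** *With probability tending to 1, the alternatives in part (a) hold, with $A\le CM^{-8}B$ on $\mathcal P$ and $A\ge(1-CM^{-8})m$ otherwise. In addition,*

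$$
\mathbb E[A;\mathcal P]\le CM^{-11}\,\mathbb EA. \tag{13}
$$

*Proof.* Let $S$ be a rigid cluster, and let $H_1,H_2,\dots$ be the components of its complement. Let $\beta$ be any average of bases containing $I$. It obeys the inequalities (4), with equality for $S$ and for the whole lattice.

Applying Eq. (4) to the complement of $H_i$ gives $\beta(\Lambda^+(H_i))\ge9|H_i|$. The sets $\Lambda(S),\Lambda^+(H_1),\Lambda^+(H_2),\dots$ partition the links, so summing over $i$ forces equality:

$$
\beta(\Lambda^+(H_i))=9|H_i|. \tag{14}
$$

Since $S$ is connected, so is the complement of each $H_i$. Take $\beta=\beta_I$. By Eqs. (3) and (14), $H_i$ is a critical droplet if $|H_i|\le L^3/2$, and otherwise its complement is one.

Suppose that the high-probability conclusions of Lemma 4 hold. If $|S|>L^3/2$, every node outside $S$ is exceptional. Every allowed link then has an exceptional end.

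If no cluster is that large, each cluster $S$ must have a component $H_i$ with more than $L^3/2$ nodes, since otherwise half of the nodes would be exceptional. Thus $S$ lies in a critical droplet, and every broken link that is not allowed has exceptional ends. This proves the first statement.

For Eq. (13), map a pair $(I,a)$ with $a$ allowed to $(I+a,a)$. This is a bijection onto the configurations with $m-1$ broken links and one marked intact link. If $I$ percolates, $a$ touches a component $H_i$ of the complement of the large cluster. Equation (14) also holds for $\beta_{I+a}$, so $a$ has an exceptional end in $I+a$. By Lemma 4, this occurs for a fraction at most $CM^{-8}B/(n-m+1)\le CM^{-11}$ of the marked configurations. ∎

This proves part (a), because $\delta\le2\delta_*$ implies $m\le K\le3B$. It also shows that, for each $m$,

$$
(1-CM^{-8})\Pr(\mathcal P^c)-o(1)\le\frac{\mathbb EA}{m}\le(1+CM^{-8})\Pr(\mathcal P^c). \tag{15}
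$$

### C. The percolation probability

We return to the ensemble with fixed $K$. Let $X_k$ be the number of links with $k$ missing bonds. One bond exchange changes $X_k$ by at most 2, so its variance is $O(L^3)$.

Pass to a subsequence along which the percolation probability converges to $P$ and $X_k/n\to x_k$ in probability. We have $x_1>0$, since $X_1\ge2m-K$. Define $y$ by $x_2=3yx_1$. Formulas at $y=0$ are understood by continuity.

For $k\ge3$, restore one bond of a link with $k$ missing bonds, and remove one from a link with one missing bond. This leaves $I$ unchanged. Counting these moves and their inverses gives

$$
6k\,x_kx_1=2(8-k)\,x_{k-1}x_2 .
$$

Hence $x_k=\binom7ky^{k-1}x_1/7$ for $k\ge1$. The limiting fraction $\mu=\lim m/n$ of broken links therefore satisfies

$$
\mu=\frac{x_1w(y)}{7y},\qquad\lim\frac Km=1+\phi(y). \tag{16}
$$

Next, restore one bond of a link with two missing bonds, and remove one from an intact link. The result is always stress-free. The inverse move completes an *allowed* link with one missing bond, and removes a bond from another link with one missing bond.

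Let $\pi_j$ be the limiting probability that $j$ randomly chosen links with one missing bond can all be completed without stress. Making $j$ of these moves on distinct links, and counting in both directions, gives $(14x_2x_0)^j=\pi_j(6x_1^2)^j$. Thus

$$
\pi_j=\alpha^j,\qquad\alpha=\frac{(1-\mu)\,w(y)}{\mu}. \tag{17}
$$

Given $I$, the patterns of missing bonds are exchangeable among the broken links. The chosen links are therefore a uniform sample of $D$, and $\alpha=\lim\mathbb E[A/m]$. Equation (15) yields

$$
1-P=\alpha\,[1+O(M^{-8})]. \tag{18}
$$

It remains to evaluate $\alpha$. The limiting number of floppy modes per node is $f=(21+2\varepsilon)\delta/2$. Let $f'=\lim(m-B-6)/L^3$ be the part due to the rank deficit of $I$, so that $0\le f'\le f$. With $\omega=w\circ\phi^{-1}$, Eqs. (5), (16) and (17) read

$$
\alpha=\frac{9-f'}{\varepsilon+f'}\;\omega\!\left(\frac{f-f'}{\varepsilon+f'}\right),\qquad q=\frac9\varepsilon\,\omega\!\left(\frac f\varepsilon\right).
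$$

Consequently $\alpha\le q$, $\alpha=q[1+O(f'/f)]$, and $q$ is comparable to $f/\varepsilon^2$. Since $I$ can be completed to a basis using allowed links, we also have $m-B-6\le A$. There are three cases.

1. If $P=0$, Eq. (18) gives $q\ge\alpha\ge1-CM^{-8}$.
2. If $P>0$ and $q\ge1/3$, Lemma 5 and the concentration of $m$ give $f'\le CM^{-11}$. Since $f\ge cM^{-6}$, we get $\alpha=q[1+O(M^{-5})]$.
3. If $q<1/3$, Eq. (18) gives $P\ge1/2$. Equation (13) then gives $f'\le CM^{-11}\varepsilon\alpha\le CM^{-8}f$, so $\alpha=q[1+O(M^{-8})]$.

Using $\alpha\le1$, we obtain in every case

$$
\alpha=\min(q,1)[1+O(M^{-5})], \tag{19}
$$

and $P>0$ requires $q\le1+CM^{-5}$. This proves part (b).

For part (c), condition on $m$ and on the success of $j$ completions. The resulting set of intact links is uniform among those with $m-j$ broken links, because each such set has the same number of predecessors. By Eq. (15), its probability of not percolating equals the probability that one more completion succeeds, up to a factor $1+O(M^{-8})$ and a term $o(1)$. The probability in part (c) therefore has limit points $\pi_{j+1}[1+O(M^{-8})]$. Equations (17) and (19) finish the proof. ∎

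## V. Entropy cost of self-organization

Let $\nu$ be the mean fraction of missing bonds that can be inserted without stress. Let $\Delta s$ be the difference between the bond-configurational entropies of random and self-organized networks, per bond of the full lattice. The counting argument of Ref. [4] expresses the entropy difference as the sum of $-\ln\nu$ over successive insertions. For $L\to\infty$ this reads

$$
\Delta s(\delta)=-\frac{N}{14n}\int_\delta^6\ln\nu(\delta')\,d\delta',\qquad\frac N{14n}=\frac16+O(\varepsilon). \tag{20}
$$

As before, our estimates apply to every limit point.

An insertion can fail only on a link with exactly one missing bond. Such links account for a fraction $7/w'(y)=(1+y)^{-6}$ of the missing bonds, so

$$
\nu=1-(1-\alpha)(1+y)^{-6}.
$$

Equation (17) gives $y\le C\varepsilon\alpha$. Together with Eq. (19), this implies

$$
\nu=\min(t,1)\,[1+O(\varepsilon)],\qquad0<t=\delta/\delta_*\le2. \tag{21}
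$$

The fraction of allowed bonds thus vanishes linearly at the stress transition, as was found numerically on the triangular lattice [4].

At $t=2$ we have $P=0$, so $1-\nu\le CM^{-8}$. Mason's inequality extends this bound to all larger $\delta$. That range contributes $O(M^{-8})=O(M^{-2}\delta_*)$ to Eq. (20). Integrating Eq. (21), we find throughout the intermediate phase

$$
\Delta s=\frac{\delta_*}{6}\left[1-t+t\ln t+O(M^{-2})\right],\qquad0<t\le1. \tag{22}
$$

The leading expression contains the term $\frac16\delta\ln\delta$.

The bracket is the large-deviation rate of a Poisson variable, and this explains both Eq. (22) and the linear law. Random dilution produces rare, almost independent local floppy modes, mostly on links that lose two bonds. For $\delta<\delta_*$, a stress-free network has room for only a fraction $t$ of their usual number. Giving up one more of them, in favor of a mode extending through the sample, multiplies the statistical weight by $t$. The probability of having no extended mode is then close to $1-t$.

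## VI. Conclusion

We have proved that the uniform stress-free ensemble has an intermediate phase on a finite-range, three-dimensional central-force lattice. Almost completely rigid networks and networks with only small rigid clusters both retain positive probability in the thermodynamic limit. Equations (6), (7) and (22) give the percolation probability and the entropy cost across the phase. Part (c) of the theorem establishes, with a controlled error and for randomly placed bonds, the geometric law hypothesized in Ref. [5].

The result has limits. The lattice was designed to make constraint counting exact, and we have not estimated how large $M$ must be. We do not settle the triangular lattice. Three dimensions enter where the probability in Eq. (12) outweighs the entropy of coarse-grained boundaries, and the corresponding comparison fails in two dimensions. Whether the two-dimensional phase survives at arbitrarily large sizes remains open, as does the extension of Eq. (6) to bond-bending networks.

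## References

[1] J. C. Phillips, J. Non-Cryst. Solids **34**, 153 (1979); M. F. Thorpe, *ibid.* **57**, 355 (1983).

[2] D. Selvanathan, W. J. Bresser and P. Boolchand, Phys. Rev. B **61**, 15061 (2000).

[3] M. F. Thorpe, D. J. Jacobs, M. V. Chubynsky and J. C. Phillips, J. Non-Cryst. Solids **266–269**, 859 (2000).

[4] M. V. Chubynsky, M.-A. Brière and N. Mousseau, Phys. Rev. E **74**, 016116 (2006); arXiv:cond-mat/0602412.

[5] M.-A. Brière, M. V. Chubynsky and N. Mousseau, Phys. Rev. E **75**, 056108 (2007); see also M. V. Chubynsky, arXiv:0807.2887.

[6] J. Barré, A. R. Bishop, T. Lookman and A. Saxena, Phys. Rev. Lett. **94**, 208701 (2005).

[7] O. Rivoire and J. Barré, Phys. Rev. Lett. **97**, 148701 (2006).

[8] Y. Peled, arXiv:2605.25711; M. Gruda and Y. Peled, arXiv:2611.39673.

[9] J. Barré, *Hierarchical models of rigidity percolation*, arXiv:0907.4233.

[10] R. Bauerschmidt, N. Crawford, T. Helmuth and A. Swan, Commun. Math. Phys. **381**, 1223 (2021); R. Bauerschmidt, N. Crawford and T. Helmuth, Invent. Math. **237**, 445 (2024).

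[11] W. Whiteley, Contemp. Math. **197**, 171 (1996).

[12] N. Anari, S. Oveis Gharan and C. Vinzant, Duke Math. J. **170**, 3459 (2021).

[13] N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong, *Entropic independence I*, arXiv:2106.04105.

[14] N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant, Ann. Math. **199**, 259 (2024).

[15] M. Cryan, H. Guo and G. Mousa, Ann. Probab. **49**, 506 (2021); arXiv:1903.06081, Theorem 1.

[16] P. Brändén and J. Huh, Ann. Math. **192**, 821 (2020); N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant, arXiv:1811.01600.

[17] L. Zhang, D. Z. Rocklin, B. G. Chen and X. Mao, Phys. Rev. E **91**, 032124 (2015).

[18] T.-S. Tay, J. Combin. Theory B **36**, 95 (1984).

[19] R. Rado, Q. J. Math. **13**, 83 (1942). A finite family of subsets of a matroid has an independent transversal if and only if the union of every $k$ of them has rank at least $k$.

[20] L. S. Shapley, in *Contributions to the Theory of Games II* (Princeton University Press, 1953), p. 307.

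[21] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).

[22] J. Chalker, J. Phys. C **16**, 6615 (1983); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[23] J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77**, 37 (2024).
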